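\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\cal F}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Far}{{\mathsf P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pf}{\noindent\textit{Proof}: }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{All Spectral Branches of a Particle Weakly Coupled to a Bose Field in Dimension $d\geq6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract} The whole spectrum of a non-relativistic particle linearly
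coupled to a massive relativistic Bose field is determined in dimension $d\geq6$, for a rotation
invariant, dilation analytic form factor. The coupling constant is small, but the bound on it
depends neither on the energy nor on the total momentum $p$. There is one polaron state if $p$
lies in a closed ball, and no eigenvalue otherwise. The rest of the Hilbert space is the
orthogonal sum, over all $n\geq1$, of the scattering states of a polaron and $n$ bosons. Thus the
model is asymptotically complete at all energies and at every total momentum.}

\section{Introduction}

A non-relativistic particle which emits and absorbs the quanta of a massive Bose field is
described, at fixed total momentum $p$, by an operator $H_p$ in Fock space. This is the polaron,
or translation invariant massive Nelson, model. The bottom of its spectrum was analysed in
\cite{Fr,Sp,Mi,Mo}. Angelescu, Minlos and Zagrebnov \cite{AMZ} took the next step. For $d\geq3$
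and any $\kappa$ below the two-boson threshold, they constructed an invariant subspace of
``polaron + one boson'' states with energy less than $\kappa$, provided the coupling constant
$\alpha$ is smaller than a number depending on $\kappa$ and $p$. They remarked that in large
dimension this number stays positive as $\kappa$ approaches the two-boson threshold. The
completeness of their states and the higher branches were left open.

Below the two-boson threshold the problem has since been solved for every $\alpha$. M{\o}ller and
Rasmussen \cite{MR} excluded singular continuous spectrum there, and Dybalski and M{\o}ller
\cite{DM} proved asymptotic completeness. Above that threshold, Duerinckx and Shirley \cite{DS}
obtained at weak coupling a Mourre estimate and absolute continuity on certain intervals away from
the thresholds; they left completeness open. Completeness with many bosons is known for a confined
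particle \cite{DG}. It is also known for massless bosons with an infrared cutoff, at weak coupling
and at energies where the particle is slower than the bosons \cite{FGS}. For constant boson
frequency, the absence of excited states below the continuum and the disappearance of the ground
state at large $p$ are studied in \cite{Se,Mit,Sch}.

The picture one expects is that $H_p$ has an $n$-boson branch for every $n$, and that these
branches and the ground state exhaust the Fock space. We prove this for $d\geq6$ and
$\alpha<\alpha_0$, with \emph{one constant $\alpha_0$ for all energies and all momenta}. Such a
statement is not perturbative in the usual sense. On $n$-boson states the interaction is of size
$\alpha\sqrt n$, and $n$ is arbitrary. Moreover, the particle can overtake the bosons, and it is
unstable at large momentum. The price of the uniformity is a narrower class of models than in
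\cite{AMZ}. In particular, we do not treat $d=3,4,5$.

We now describe the model. Let $\F$ be the symmetric Fock space over $L^2(\R^d)$, with vacuum
$\Omega$, annihilation operators $a(q)$, number operator $N$ and field momentum $P=\dG(q)$. The
Hamiltonian is
\begin{equation}\label{H}
H_p=\tfrac12(p-P)^2+\dG(\eps)+\alpha\int c(q)\,\big(a^*(q)+a(q)\big)\,dq .
\end{equation}
We make the following assumptions.
\begin{enumerate}
\item $\eps(q)=\sqrt{q^2+m^2}+c_o$, \emph{with $m>0$ and $c_o\geq0$.}
\item $c(q)=\rho(q^2)$, \emph{where $\rho\not\equiv0$ is real on $[0,\infty)$, holomorphic in a
neighbourhood of a closed sector $\{|\arg w|\leq\vartheta_0\}\cup\{0\}$, $\vartheta_0>0$, and
decreases in this sector faster than any power.}
\end{enumerate}
An example is the Nelson model with a Gaussian cutoff, $c_o=0$ and
$c(q)=\eps(q)^{-1/2}e^{-q^2/K^2}$. The interaction is infinitesimally bounded with respect to the
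free operator $H_p^{0}$, so $H_p$ is self-adjoint on $D(H^0_p)$. It is covariant under rotations
and commutes with complex conjugation.

On $n$-boson states $H^0_p$ is multiplication by
$e^0_{n,p}=\frac12(p-\sum q_j)^2+\sum\eps(q_j)$. Let $\lambda^0_n(p)$ be the minimum of this
function. Since $\eps$ is strictly subadditive, $\lambda_n^0(p)<\lambda^0_{n+1}(p)$. The bare
eigenvalue $p^2/2$ lies below $\lambda^0_1(p)$ exactly when
\begin{equation}\label{pc}
|p|<p_c:=\min_{q\neq0}\Big(\frac{\eps(q)}{|q|}+\frac{|q|}2\Big).
\end{equation}
Note that $p_c>1$. For the interacting operator we put
\[
\xi(p)=\inf\operatorname{spec}H_p,\qquad \lambda_1(p)=\inf_q\big(\xi(p-q)+\eps(q)\big).
\]
For $q=(q_1,\dots,q_n)$ we write $k(q)=p-q_1-\dots-q_n$. Our result is the following.

\begin{theorem}\label{T}
Let $d\geq6$. There is $\alpha_0>0$, depending only on $d$, $\eps$ and $c$, such that the
following holds for $0<\alpha<\alpha_0$.

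\smallskip\noindent
1) There is $p_\alpha\in(0,\infty)$ such that $H_p$ has an eigenvalue if and only if
$|p|\leq p_\alpha$. This eigenvalue is unique and simple, and it equals $\xi(p)$. It is isolated
for $|p|<p_\alpha$ and equals $\lambda_1(p)$ for $|p|=p_\alpha$. The normalized eigenvector $F_p$
can be chosen with $\la\Omega,F_p\ra>0$.

\smallskip\noindent
2) Let $p\in\R^d$. For $n\geq1$ define
\[
G^{(n)}_p=\{q\in\R^{dn}:|k(q)|<p_\alpha\},\qquad
\xi^{(n)}_p(q)=\xi(k(q))+\sum_{j=1}^n\eps(q_j),
\]
\[
J_n\varphi=\frac1{\sqrt{n!}}\int\varphi(q)\,a^*(q_1)\cdots a^*(q_n)F_{k(q)}\,dq .
\]
The limits $W_n^\pm\varphi=\lim_{t\to\pm\infty}e^{itH_p}J_ne^{-it\xi_p^{(n)}}\varphi$ exist on a
dense subspace of $L^2_{sym}(G_p^{(n)})$. They extend to isometries which intertwine the
multiplication by $\xi^{(n)}_p$ with $H_p$.

\smallskip\noindent
3) For every $p\in\R^d$ and for either sign,
\[
\F={\cal H}_0(p)\oplus\bigoplus_{n=1}^\infty\operatorname{Ran}W_n^\pm ,
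\]
where ${\cal H}_0(p)=\C F_p$ if $|p|\leq p_\alpha$, and ${\cal H}_0(p)=\{0\}$ otherwise.
\end{theorem}

\begin{remark}
It follows that the spectrum of $H_p$ in ${\cal H}_0(p)^\perp$ is absolutely continuous,
thresholds included, and that the scattering operator is unitary on the whole space. For the
present class of models, the theorem removes from \cite[Theorem 1.1]{AMZ} the restriction to
$n=1$, the energy bound $\kappa$, and the dependence of the admissible coupling on $\kappa$ and
$p$. It also adds completeness.
\end{remark}

\section{Outline of the proof}

We use three standard facts, valid for all $\alpha$. The first is the HVZ theorem
\cite{Fr,Sp,Mo}:
\begin{equation}\label{HVZ}
\operatorname{spec}_{ess}H_p=[\lambda_1(p),\infty).
\end{equation}
The second is that, for all $l$ and $\Lambda$,
\begin{equation}\label{HO}
\|N^l\,1_{(-\infty,\Lambda]}(H_p)\|<\infty,\quad\mbox{locally uniformly in }p .
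\end{equation}
Indeed, $(N+1)^lH_p(N+1)^{-l}-H^0_p$ is $N^{1/2}$-bounded, so
$(N+1)^{l+1}(H_p+C)^{-1}(N+1)^{-l}$ is bounded for large $C$, and one iterates (cf.\ \cite{DG}).

The third is the pull-through formula \cite{Fr}. Put $(A_n\psi)(q)=a(q_1)\cdots a(q_n)\psi$, and
let $K_n$ act in $L^2(\R^{dn};\F)$ as multiplication by $H_{k(q)}+\sum_j\eps(q_j)$. Then
\begin{equation}\label{PT}
A_nH_p\psi=K_nA_n\psi+S_n\psi,\qquad
(S_n\psi)(q)=\alpha\sum_{j=1}^nc(q_j)\,(A_{n-1}\psi)(q_1,\dots,\check q_j,\dots,q_n),
\end{equation}
where $\check q_j$ indicates an omitted variable.

The proof has two parts. In Sections 3 and 4 we find all the eigenvectors. We apply a complex
dilation \cite{AC}, but only in the $d-1$ directions orthogonal to $p$. Every boson then acquires
a damping of order $q_\perp^2$, whatever the energy and the number of the other bosons. The boson
modes are switched on in decreasing order of damping, following the iterative scheme devised for
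massless fields by Pizzo \cite{Pi} and by Bach, Ballesteros and Pizzo \cite{BBP}. The outcome is
that every eigenvector of every $H_p$ is close to $\Omega$. Fermi's golden rule then leaves only
the ground states.

In Section 5 we take a state $\psi_t=e^{-itH_p}\psi$ orthogonal to all scattering states and show
that none of its bosons escapes. By (\ref{PT}), $A_n\psi_t$ solves a Schr\"odinger equation in
which $n$ bosons are free, with a bounded source. We project this solution on a vector $\chi_k$
close to $F_k$, and we express the projection once through the past sources and once through the
future sources. The scalar product of the two expressions is an absolutely convergent double
integral. This is the ``double Duhamel'' argument used by Tao \cite{Tao} for nonlinear
Schr\"odinger equations in high dimension, a relative of the Enss method \cite{En}.

The advantage of the projection is that only the evolution of $\chi_k$ has to be estimated. Its
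energy is bounded independently of $\psi$. The number $n$ and the energy of $\psi$ affect the
constants, but they impose no condition on $\alpha$.

We write $\la q\ra=(1+q^2)^{1/2}$, and $A\lesssim B$ for $A\leq CB$. In Sections 3 and 4, $C$
depends only on $d,\eps,c$. Throughout, ``$\alpha$ small'' means smaller than a constant depending
only on $d,\eps,c$.

\section{Elimination of the boson components}

Write $q=(q_1,q_\perp)\in\R\times\R^{d-1}$; in this section only, the index $1$ denotes a
coordinate. Fix $\vartheta$ with $0<2\vartheta<\min(\vartheta_0,\pi/4)$, let
$q^\vartheta=(q_1,e^{-i\vartheta}q_\perp)$, and put
\[
\tilde e(q)=\tfrac12(q^\vartheta)^2,\quad \tilde\eps(q)=\eps(q^\vartheta),\quad
\tilde c(q)=e^{-i(d-1)\vartheta/2}c(q^\vartheta),\quad \gamma(q)=-\Im\tilde\eps(q).
\]
The damping $\gamma$ is bounded above and below by multiples of $q_\perp^2/\la q\ra$. Since
$d-1\geq5$, the functions $\tilde c$ and $\gamma^{-1/2}\tilde c$ are in $L^2$, and
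\begin{equation}\label{soft}
\int_{\gamma<\sigma}|\tilde c|^2dq\lesssim\sigma^{5/2},\qquad
\int_{\gamma<\sigma}\frac{|\tilde c|^2}\gamma\,dq\lesssim\sigma^{3/2},\qquad0<\sigma\leq1 .
\end{equation}

For $S\subset\R^d$ let $\F_S\subset\F$ be the Fock space over $L^2(S)$. For
$p\in\R\times\C^{d-1}$ consider in $\F_S$ the operator
\[
\tilde H_S(p)=\tilde e(p-P)+\dG(\tilde\eps)+\alpha\int_S\tilde c(q)\,\big(a^*(q)+a(q)\big)\,dq .
\]
It is closed on the domain of the free Hamiltonian and analytic in $p_\perp$. It is symmetric for
the bilinear form $(f,g)=\la\bar f,g\ra$.

Suppose that the compression of $\tilde H_S(p)-z$ to $\Omega^\perp$ is invertible. Let $Y_S(p,z)$
be its inverse, extended by $Y_S\Omega=0$, and let $\Psi_S=\Omega-Y_S\tilde H_S\Omega$. Then
$(\tilde H_S-z)\Psi_S=\Delta_S\Omega$ with a number
\[
\Delta_S(p,z)=\tilde e(p)-z-\Sigma_S(p,z).
\]
If $\Delta_S\neq0$, the Schur complement formula reads
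\begin{equation}\label{Schur}
(\tilde H_S(p)-z)^{-1}=Y_S+\Delta_S^{-1}\,\Psi_S\,(\Psi_S,\cdot\,).
\end{equation}
We drop the index $S$ when $S=\R^d$.

Let ${\cal G}$ be the total set of vectors $a^*(f_1)\cdots a^*(f_l)\Omega$, $l\geq0$, where each
$f_i$ is a real polynomial times $e^{-q^2}$. For $g\in{\cal G}$, define $\tilde g$ by replacing
each $f_i$ with $e^{-i(d-1)\vartheta/2}f_i(q^\vartheta)$. If $p_\perp=0$, analytic continuation in
the parameter of the unitary dilations of $q_\perp$ gives
\begin{equation}\label{ABC}
\la f,(H_p-z)^{-1}g\ra=\big(\tilde f,(\tilde H(p)-z)^{-1}\tilde g\big),\qquad f,g\in{\cal G},
\end{equation}
for $\Re z$ sufficiently negative.

\begin{lemma}\label{L31}
Let $\alpha$ be small. Then $Y(p,z)$ exists for all $p\in\R^d$ and $y=\Im z>0$, and
\[
\|\Psi\|\leq2,\qquad|\Sigma|\lesssim\alpha^2,\qquad
\|(\tilde H(p)-z)^{-1}\|\lesssim y^{-1}\log(2+y^{-1}).
\]
For each $g\in{\cal G}$, the norm $\|Y\tilde g\|$ is bounded uniformly in $p$ and $z$.
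\end{lemma}

\pf Put $\sigma_n=2^{-n}$, $S_0=\emptyset$ and $S_n=\{\gamma\geq\sigma_n\}$ for $n\geq1$. We use
the index $n$ in place of $S_n$. Choose $c_1,c_2>0$ such that
\begin{equation}\label{kin}
-\Im\tilde e(p)\geq c_1|p_\perp|^2-\frac{|\Im p_\perp|^2}{8c_2},
\end{equation}
and let $D_n=\{(p,z):|\Im p_\perp|^2<c_2\sigma_n,\ y>-\sigma_n/4\}$. We prove by induction:
\begin{itemize}
\item[(I$_n$)] on $D_n$, $Y_n$ exists, $\|Y_n\|\leq9n/(y+\sigma_n)$ and $\|\Psi_n\|\leq2$;
\item[(II$_n$)] on $D_{n+1}\cap\{y\geq\sigma_{n+1}/2\}$, one has $-\Im\Delta_n\geq y/2$.
\end{itemize}
For $n=0$ we have $Y_0=0$, $\Psi_0=\Omega$, $\Sigma_0=0$, and (II$_0$) follows from (\ref{kin}).
Assume both statements up to $n$. By (\ref{Schur}), on the set in (II$_n$),
\begin{equation}\label{Rn}
\|(\tilde H_n(p)-z)^{-1}\|\leq(9n+8)/y .
\end{equation}

I. \emph{Adding modes.} We treat two cases together:
\begin{center}
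(a) $S=S_{n+1}$ and $(p,z)\in D_{n+1}$;\qquad (b) $S=\R^d$, $p$ real and $y\geq\sigma_{n+1}$.
\end{center}
Write $\F_S=\F_{S_n}\otimes\F_{S\setminus S_n}$, and mark with a prime the operators in the second
factor. Then $\tilde H_S(p)=\tilde H_n(p-P')+\dG'(\tilde\eps)+V$, where $V$ is the coupling to the
new modes. Let $\Gamma'=\dG'(\gamma)$. The usual bounds on creation and annihilation operators and
(\ref{soft}) give
\[
\|V\phi\|\lesssim\alpha\sigma_n^{3/4}\|\Gamma'^{1/2}\phi\|+\alpha\sigma_n^{5/4}\|\phi\|
\lesssim\alpha\sigma_n^{1/4}\|(\Gamma'+\sigma_n)\phi\| .
\]

Let $B$ be the compression of $\tilde H_S-V-z$ to $\Omega^\perp$. If no new boson is present,
$B^{-1}=Y_n$. Otherwise $B^{-1}$ is the resolvent of $\tilde H_n(p-P')$ at the point
$z-\dG'(\tilde\eps)$. The imaginary part of this point is $y+\Gamma'\geq\frac34\sigma_{n+1}$, so
(\ref{Rn}) applies. Therefore $\|(\Gamma'+\sigma_n)B^{-1}\|\lesssim n+1$. Also, $\|B^{-1}\|$ is at
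most $(9n+8)/(y+\sigma_{n+1})$ in case (a), and at most $(9n+8)/y$ in case (b).

It follows that $\|VB^{-1}\|\lesssim\alpha(n+1)\sigma_n^{1/4}$. If $\alpha$ is small, this is less
than $1/(9n+9)$ for every $n$. By the Neumann series, $Y_S$ exists and obeys the bounds for
$B^{-1}$ with $9n+9$ in place of $9n+8$.

For $\phi\in\F_{S_n}$ we have $V\phi\perp\F_{S_n}$ and
$\|V\phi\|\lesssim\alpha\sigma_n^{5/4}\|\phi\|$. The definitions and the symmetry of $\tilde H_S$
give
\[
\Psi_S=\Psi_n-Y_SV\Psi_n,\qquad
\Delta_S=\big((\tilde H_S-z)\Psi_n,\Psi_S\big)=\Delta_n-(V\Psi_n,Y_SV\Psi_n).
\]
Hence
\begin{equation}\label{incr}
\|\Psi_S-\Psi_n\|\lesssim\alpha(n+1)\sigma_n^{1/4},\qquad
|\Sigma_S-\Sigma_n|\lesssim\alpha^2(n+1)\sigma_n^{3/2}.
\end{equation}
Summing over the steps made so far, we obtain $\|\Psi_S\|\leq2$ and
$|\Sigma_S|\lesssim\alpha^2$. In particular, (I$_{n+1}$) holds.

II. \emph{The sign of $\Im\Delta_{n+1}$.} Take $p_\perp=0$ in case (b). By (\ref{Schur}),
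(\ref{ABC}) and analyticity in $z$, we have $\Delta=1/\la\Omega,(H_p-z)^{-1}\Omega\ra$ for
$y\geq\sigma_{n+1}$. As $H_p$ is self-adjoint, this implies $-\Im\Delta\geq y$, that is,
$\Im\Sigma\geq0$. Using (\ref{incr}) in both cases, we find
\begin{equation}\label{sign}
\Im\Sigma_{n+1}((p_1,0),z)\geq-C\alpha^2\sigma_n\qquad\mbox{for }y\geq\sigma_{n+1}.
\end{equation}
Next apply Cauchy's estimates to $\Sigma_{l+1}-\Sigma_l$, $l\leq n$, with radii of order
$\sigma_l$ in $z$ and $\sigma_l^{1/2}$ in $p_\perp$. On $D_{n+2}$ they give
\[
|\partial_z\Sigma_{n+1}|+|\partial^2_{p_\perp}\Sigma_{n+1}|
\lesssim\alpha^2\sum_l(l+1)\sigma_l^{1/2}\lesssim\alpha^2 .
\]
By reflection symmetry, $\Sigma_{n+1}$ is even in $p_\perp$. Comparing the point $(p,z)$ with
$((p_1,0),z+i\sigma_{n+1})$ and using (\ref{kin}) and (\ref{sign}), we get on
$D_{n+2}\cap\{y\geq0\}$
\[
-\Im\Delta_{n+1}\geq y+(c_1-C\alpha^2)|p_\perp|^2-\tfrac18\sigma_{n+2}-C\alpha^2\sigma_n .
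\]
For small $\alpha$ this yields (II$_{n+1}$), and the induction is complete.

III. \emph{Conclusion.} Given $y>0$, take the least $n\geq0$ with $\sigma_{n+1}\leq y$ and use
case (b). By (II$_n$) and (\ref{incr}), $|\Delta|\geq y/4$. Then (\ref{Schur}) bounds the
resolvent by $C(n+1)/y$, as claimed.

Finally, let $g_S$ be the projection of $\tilde g$ on $\F_S$. As in (\ref{soft}),
$\|g_S-g_n\|\leq C_g\sigma_n^{5/4}$. Since $Y_Sg_n=Y_ng_n-Y_SVY_ng_n$,
\[
\|Y_Sg_S-Y_ng_n\|\lesssim(n+1)\sigma_n^{1/4}\big(\|Y_ng_n\|+C_g\big).
\]
The factors $(n+1)\sigma_n^{1/4}$ are summable, so $Y\tilde g$ is uniformly bounded. \qed

In particular, (\ref{ABC}) holds in the whole upper half-plane. For large momenta we need a better
estimate of $\Psi$.

\begin{lemma}\label{L32}
If $p_\perp=0$, $\Im z>0$ and $|\Delta(p,z)|\leq1$, then
$\|\Psi-\Omega\|^2\lesssim\alpha^2/\la p\ra$.
\end{lemma}

\pf Let $R_q=(\tilde H(p-q)+\tilde\eps(q)-z)^{-1}$ and
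$w=|\tilde c|\,\gamma^{-1}\log(2+\gamma^{-1})$. Since $d-1\geq5$, the integral
$\int\sup_{q_1}(\la q\ra^lw^2)\,dq_\perp$ is finite for every $l$. Pulling one or two annihilation
operators through the equation $(\tilde H-z)\Psi=\Delta\Omega$, we get
$a(q)\Psi=-\alpha\tilde c(q)R_q\Psi$ and
\[
\big(\tilde H(p-q-q')+\tilde\eps(q)+\tilde\eps(q')-z\big)a(q)a(q')\Psi
=-\alpha\big(\tilde c(q)a(q')+\tilde c(q')a(q)\big)\Psi .
\]
By Lemma \ref{L31}, $\|a(q)\Psi\|\lesssim\alpha w(q)$ and
$\|a(q)a(q')\Psi\|\lesssim\alpha^2w(q)w(q')$. Hence $\|P\Psi\|\lesssim\alpha$.

Computing $R_q^{-1}\Psi$ and applying $R_q$ gives the identity
\[
p_1q_1R_q\Psi=-\Psi+R_q\Big(\Delta\Omega+
\big(\tilde e(q)+\tilde\eps(q)+q^\vartheta\cdot P^\vartheta\big)\Psi\Big).
\]
Thus $\|a(q)\Psi\|\lesssim\alpha\la q\ra^2w(q)\min(1,|p_1q_1|^{-1})$. We square and integrate,
first in $q_1$, and use $\|\Psi-\Omega\|^2\leq\la\Psi,N\Psi\ra$. \qed

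\begin{corollary}\label{C33}
Let $\alpha$ be small. Then each $H_p$ has at most one eigenvalue $E$, and it is simple. If $\psi$
is the normalized eigenvector,
\begin{equation}\label{close}
|E-p^2/2|\lesssim\alpha^2,\qquad\|\psi-\la\Omega,\psi\ra\Omega\|^2\lesssim\alpha^2/\la p\ra .
\end{equation}
\end{corollary}

\pf By rotation covariance we may assume $p_\perp=0$. Let $\Pi\neq0$ be the eigenprojection of
$E$. By (\ref{Schur}), (\ref{ABC}) and the bound on $Y\tilde g$, with $z=E+iy$,
\[
\la f,\Pi g\ra=\lim_{y\searrow0}\frac{-iy}{\Delta}\,(\tilde f,\Psi)(\Psi,\tilde g),
\qquad f,g\in{\cal G}.
\]
For $f=g=\Omega$ this says that $-iy/\Delta\to Z:=\|\Pi\Omega\|^2$. As $\Psi$ is bounded and
$\Pi\neq0$, we have $Z>0$. Passing to a weak limit point of $\Psi$ shows that $\Pi$ has rank one.
Also $\Delta\to0$, which gives the first estimate in (\ref{close}).

Differentiating $\Delta=(\Psi,(\tilde H-z)\Psi)$ we find
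$\partial_z\Delta=-(\Psi,\Psi)=-1-(\Psi-\Omega,\Psi-\Omega)$. By Lemma \ref{L32},
$1/Z=1+O(\alpha^2/\la p\ra)$, which is the second estimate. Two orthogonal unit vectors cannot
both satisfy it. \qed

\section{The ground state of $H_p$}

We first fix a small number $\delta>0$. The function $e^0_{1,p}$ is uniformly convex. Its minimum
point $q_*$ satisfies $p-q_*=\nabla\eps(q_*)$. For $p\neq0$, both $q_*$ and $p-q_*$ are therefore
positive multiples of $p$, and $|p-q_*|<1$. Moreover, $p^2/2\leq\lambda_1^0(p)+C\delta$ for
$|p|\leq p_c+2\delta$. Hence there are $\delta,v>0$, depending only on $\eps$, with the following
properties:
\begin{itemize}
\item[(i)] $2\delta<p_c-1$, and $\lambda_1^0(p)>p^2/2+2\delta$ for $|p|\leq p_c/2$;
\item[(ii)] for $p_c/4\leq|p|\leq p_c+2\delta$ one has $\lambda_2^0(p)>p^2/2+5\delta$, and on the
convex set $U_p=\{q:e^0_{1,p}(q)<p^2/2+5\delta\}$,
\[
(p-q)\cdot p/|p|\geq2v,\qquad q\cdot p>0,\qquad|p-q|<1 .
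\]
\end{itemize}
We also require $2v\leq p_c/4$.

\begin{lemma}\label{L41}
If $\alpha>0$ is small, $H_p$ has no eigenvalue for $|p|\geq p_c+\delta$.
\end{lemma}

\pf The radii on which $c$ vanishes are isolated. So there is a compact interval
$I\subset(0,\infty)$ such that $c(q)\neq0$ and $\eps(q)/|q|+|q|/2\leq p_c+\delta/2$ for $|q|\in I$.
For such $q$, the function $e^0_{1,p}(q)-p^2/2=\eps(q)+q^2/2-p\cdot q$ vanishes when the cosine of
the angle between $p$ and $q$ takes a positive value bounded away from $1$. Thus the set
\[
U=\{q:|q|\in I,\ |e^0_{1,p}(q)-p^2/2|\leq\alpha\}
\]
has measure $\gtrsim\alpha/|p|$.

Let $\psi=(\psi_0,\psi_1,\dots)$ be a normalized eigenvector. The one-boson component of the
eigenvalue equation is
\[
(e^0_{1,p}-E)\psi_1+\alpha\psi_0c+\alpha\,a(c)\psi_2=0 .
\]
Taking norms in $L^2(U)$ and using (\ref{close}), we obtain
$(\alpha/|p|)^{1/2}\lesssim\|\psi-\psi_0\Omega\|\lesssim\alpha|p|^{-1/2}$. This is false for small
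$\alpha$, uniformly in $p$. \qed

\noindent\textit{Proof of Theorem \ref{T}, part 1)}: On bounded sets,
$\xi(p)=\min(p^2/2,\lambda^0_1(p))+O(\alpha)$ and $\lambda_1=\lambda_1^0+O(\alpha)$. By
(\ref{HVZ}), $\xi(p)$ is an isolated eigenvalue on the open, rotation invariant set
$\{\xi<\lambda_1\}$. This set contains the ball $|p|\leq p_c-\delta$, and on that ball analytic
perturbation theory gives $\xi(p)=p^2/2+O(\alpha)$ in $C^2$.

Let $p_\alpha$ be the radius of the largest open ball about $0$ contained in $\{\xi<\lambda_1\}$.
By Lemma \ref{L41}, $|p_\alpha-p_c|\leq\delta$. On the sphere $|p|=p_\alpha$ we have
$\xi=\lambda_1$. This value is an eigenvalue: by (\ref{close}), a weak limit of ground states from
inside the ball is not zero.

In view of Corollary \ref{C33}, it remains to exclude an eigenvalue $E$ at $p=r\omega$, where
$|\omega|=1$ and $p_\alpha<r<p_c+\delta$. Let $\psi$ be its normalized eigenvector and
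$F=F_{p_\alpha\omega}$. Subtracting the two eigenvalue equations gives
\[
\big(E-\lambda_1(p_\alpha\omega)\big)\la\psi,F\ra
=(r-p_\alpha)\Big\la\psi,\Big(\frac{r+p_\alpha}2-\omega\cdot P\Big)F\Big\ra .
\]
By (\ref{close}), $|\la\psi,F\ra|\geq1/2$ and $\|PF\|^2\lesssim\alpha\|P^2F\|\lesssim\alpha$.
Therefore $E-\lambda_1(p_\alpha\omega)\geq(p_c-2\delta)(r-p_\alpha)>r-p_\alpha$. The function
$\lambda_1(p)=\inf_k(\xi(k)+\eps(p-k))$ has Lipschitz constant at most $1$. Hence
$E>\lambda_1(p)$.

Put $e(q)=\xi(p-q)+\eps(q)$. By (ii) and (\ref{close}), the set $\{e\leq E\}$ is a compact subset
of $U_p$. On $U_p$ the function $e$ is smooth and strictly convex, and its minimum $\lambda_1(p)$
is less than $E$. So $\{e=E\}$ is a smooth closed hypersurface on which $\nabla e\neq0$. It lies
in the half-space $q\cdot p>0$. Consequently $|q|$ is not constant on it, and $c$ does not vanish
identically on it. On the other hand, (\ref{PT}) gives
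\[
(e(q)-E)\,\la F_{p-q},a(q)\psi\ra=-\alpha c(q)\la F_{p-q},\psi\ra,\qquad q\in U_p,
\]
and $|\la F_{p-q},\psi\ra|\geq1/2$. Thus $c/(e-E)\in L^2(U_p)$, which is impossible. \qed

\section{Study of the $n$-boson branches}

From now on a small $\alpha$ is fixed, and constants may depend on it.

\subsection{Two oscillatory integrals (a digression)}

The first lemma is a simple case of the method of \cite{JMP}.

\begin{lemma}\label{L51}
Let $B(r)$ be a smooth family of bounded self-adjoint operators on a compact interval, with
$B'(r)\geq b>0$. Let $u$ be a smooth vector function supported inside the interval. Then, for
every $M$ and all $\tau\geq1$,
\[
\Big\|\int e^{-i\tau B(r)}u(r)\,dr\Big\|\leq C\tau^{-M}.
\]
The constant depends only on $M$, $b$, the interval and the $C^{M+1}$-norms of $B$ and $u$.
\end{lemma}

\pf Put $B(r,y)=\sum_{j\leq M}B^{(j)}(r)(-iy)^j/j!$ and define $u(r,y)$ in the same way. For
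$0\leq y\leq y_0$, with $y_0$ small, $\Im B(r,y)\leq-by/2$. Hence
$\|e^{-i\tau B(r,y)}\|\leq e^{-\tau by/2}$ for all $\tau\geq0$. Applied to $B(r,y)$ or to
$u(r,y)$, the operator $\partial_y+i\partial_r$ gives $O(y^M)$. By Duhamel's formula, the integral
$I(y)=\int e^{-i\tau B(r,y)}u(r,y)\,dr$ satisfies $\|I'(y)\|\lesssim\tau y^Me^{-\tau by/2}$. It
remains to integrate from $0$ to $y_0$. \qed

In the second lemma, rotation covariance replaces smoothness of the vector amplitude.

\begin{lemma}\label{L52}
Let $\Theta$ be a continuous map from $S^{d-1}$ into the unit ball of a Hilbert space, such that
$\la\Theta(\omega),\Theta(\omega')\ra$ depends only on $\omega\cdot\omega'$. Let
$\phi\in C^\infty[-1,1]$ be real. Assume that $\phi'$ has no zero, and that the second and third
derivatives of $\theta\mapsto\phi(\cos\theta)$ have no common zero. Then, for $\lambda\geq1$,
$|\omega_0|=1$ and smooth $b$,
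\[
\Big\|\int_{S^{d-1}}b(\omega)\,e^{i\lambda\phi(\omega_0\cdot\omega)}\,\Theta(\omega)\,d\omega\Big\|
\leq C\lambda^{-\frac{d-2}2-\frac13}\|b\|_{H^d}.
\]
The constant does not depend on $\Theta$, and it is uniform on compact families of such $\phi$.
\end{lemma}

\pf Replacing $\Theta(\omega)$ by $\delta_\omega\otimes\Theta(\omega)$, where
$\delta_\omega\in H^{-d}(S^{d-1})$ is the point mass, we reduce the problem to $b=1$.

Let $\nu=(d-2)/2$, and let $P_l$ be the Gegenbauer polynomials of index $\nu$, normalized by
$P_l(1)=1$. Schoenberg's theorem \cite{Scho} on continuous positive definite kernels states that
$\la\Theta(\omega),\Theta(\omega')\ra=\sum a_lP_l(\omega\cdot\omega')$ with $a_l\geq0$; here
$\sum a_l\leq1$. By the Funk--Hecke formula, the squared norm of our integral is a constant times
$\sum a_l|\mu_l|^2$, where
\[
\mu_l=\int_0^\pi e^{i\lambda\phi(\cos\theta)}P_l(\cos\theta)\sin^{2\nu}\theta\,d\theta .
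\]
So we need $\sup_l|\mu_l|\lesssim\lambda^{-\nu-1/3}$. Using a partition of unity and the parity of
$P_l$, we may insert a smooth factor $j(\cos\theta)$, with $j=0$ near $-1$.

The Dirichlet--Mehler formula \cite[(18.10.1)]{DLMF} reads
\[
P_l(\cos\theta)=C_\nu\sin^{1-2\nu}\theta\int_0^\theta\cos((l+\nu)s)\,(\cos s-\cos\theta)^{\nu-1}ds .
\]
It turns $\mu_l$ into $C_\nu\int_0^\pi\cos((l+\nu)s)\,E(\cos s)\,ds$, with
\[
E(x)=\int_{-1}^x(x-u)^{\nu-1}j(u)\,e^{i\lambda\phi(u)}du
=e^{i\lambda\phi(x)}\int_0^\infty y^{\nu-1}\tilde\jmath(x,y)\,e^{\pm i\lambda y}dy .
\]
Here we substituted $y=|\phi(x)-\phi(u)|$, and $\tilde\jmath$ is smooth with bounded support. The
last integral and its $x$-derivative are $O(\lambda^{-\nu})$. The phases
$\lambda\phi(\cos s)\pm(l+\nu)s$ have second and third derivatives independent of $l$. Van der
Corput's lemma \cite[Ch.~VIII]{St} therefore gains a factor $\lambda^{-1/3}$, uniformly in $l$.
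\qed

\subsection{Dispersion of the polaron}

The family $F_k$ ends at $|k|=p_\alpha$, so we replace it by a smooth family which continues
across this sphere. Choose smooth functions $\beta,\eta$ with values in $[0,1]$. Let $\beta(r)=1$
for $r\leq p_c+\frac43\delta$ and $\beta(r)=0$ for $r\geq p_c+\frac53\delta$. Let $\eta=1$ near
$0$ and $\operatorname{supp}\eta\subset(-\delta,\delta)$. Define
\[
\chi_k=\beta(|k|)\,\eta(H_k-k^2/2)\,\Omega,\qquad\chi_k(s)=e^{-isH_k}\chi_k,\qquad
\Theta_k(s,s')=\chi_k(s)\otimes\chi_k(s').
\]
The vector $\chi_k$ is real, smooth in $k$ and rotation covariant. Since
$\|(H_k-k^2/2)\Omega\|=\alpha\|c\|$, (\ref{close}) shows that, for small $\alpha$,
\begin{equation}\label{chiF}
\|\chi_k-F_{k'}\|\leq1/2\qquad\mbox{if }|k|\leq p_c+\tfrac43\delta,\ |k'|\leq p_\alpha .
\end{equation}

\begin{proposition}\label{P53}
Let $T,R>0$, and let $b$ range over a bounded subset of $C^\infty(\R^d)$. Then, uniformly in
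$s\geq-T$, $s'\geq0$, $x\in\R^d$ and $|k_0|\leq R$,
\begin{align}
\Big\|\int e^{ix\cdot k}\,\Theta_k(s,s')\,dk\Big\|&\lesssim\la s+s'\ra^{-7/3},\label{off}\\
\Big\|\int b(k)\,e^{-i(s+s')\eps(k_0-k)}\,\Theta_k(s,s')\,dk\Big\|&\lesssim\la s+s'\ra^{-7/3}.
\label{diag}
\end{align}
\end{proposition}

\pf Put $s_+=\max(s,0)$ and $\tau=s_++s'$. We may assume that $\tau$ is large. If $s<0$, the
factors depending on $s$ are uniformly smooth in $k$, and we include them in the amplitude. Write
$k=r\omega$ and use a partition of unity in $r$.

I. For $r\leq p_c/2$, property (i) and Corollary \ref{C33} give $\chi_k(s)=e^{-is\xi(k)}\chi_k$.
Both $\xi(k)$ and $\xi(k)+\eps(k_0-k)$ are uniformly convex there, so the stationary phase method
gives $O(\tau^{-d/2})$.

II. It remains to treat $r$ in a small neighbourhood of any $r_0\in[p_c/4,p_c+2\delta]$. We first
show that the radial velocity of $\chi_k$ is positive. Fix $\omega$, and let
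$V=\partial_rH_{r\omega}=r-\omega\cdot P$ and $e_0=r_0^2/2$. Take
$\eta_1\in C_0^\infty(e_0-3\delta,e_0+3\delta)$ real and equal to $1$ on
$[e_0-2\delta,e_0+2\delta]$. Let $\Pi$ be the spectral projection of $H=H_{r_0\omega}$ for the
latter interval.

By (ii), $\eta_1(H)(V-2v)\eta_1(H)\geq0$ when $\alpha=0$. This operator is norm continuous in
$\alpha$, uniformly in $r_0$. So for small $\alpha$,
\begin{equation}\label{vel}
\Pi V\Pi\geq v\Pi .
\end{equation}
Choose a real $f\in C_0^\infty(\R)$ with $f(e)=e$ for $|e-e_0|\leq3\delta$. Choose a smooth
$g\geq0$ with $g(e)=0$ for $|e-e_0|\leq\delta$ and $g(e)=1$ for $|e-e_0|\geq2\delta$. Put
\[
B(r)=f(H_{r\omega})+C_0\,(r-r_0)\,g(H_{r\omega}).
\]
This is a smooth family of bounded self-adjoint operators. For $r$ near $r_0$ we have
$\chi_{r\omega}(s)=e^{-isB(r)}\chi_{r\omega}$.

Differentiating the identity $(f(H_{r\omega})-H_{r\omega})\,\eta_1(H_{r\omega})=0$ and multiplying
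by $\Pi$ on both sides gives $\Pi\,\partial_rf(H_{r\omega})\,\Pi=\Pi V\Pi$ at $r_0$. Also
$g(H)\geq1-\Pi$. By (\ref{vel}), $B'(r_0)\geq\frac34v$ if $C_0$ is large. Hence $B'(r)\geq v/2$
near $r_0$. By covariance, all of this is uniform in $\omega$.

III. Suppose that $|x|\leq v\tau/4$ in (\ref{off}), or that $|k_0|\leq p_c/8$ in (\ref{diag}). The
radial integral is of the form treated in Lemma \ref{L51}, with the family
\[
\frac{s_+}\tau\,B(r)\otimes1+\frac{s'}\tau\,1\otimes B(r)+\zeta(r),
\]
where $\zeta(r)=-r\,x\cdot\omega/\tau$, respectively $\zeta(r)=\eps(k_0-r\omega)$. In both cases
$\zeta'\geq-v/4$. So the integral is $O(\tau^{-M})$ for every $M$.

IV. In the remaining cases we apply Lemma \ref{L52} to the angular integral. This gives
$O(\tau^{-7/3})$, because $d\geq6$. For (\ref{off}) we take $\phi(u)=u$ and
$\lambda=r|x|\gtrsim\tau$. For (\ref{diag}) we take $\lambda=\tau$ and
$\phi(u)=-\sqrt{a_1-a_2u}$, where $a_1=m^2+k_0^2+r^2$ and $a_2=2r|k_0|$. These parameters range
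over a compact subset of $\{0<a_2<a_1\}$. With $u=\cos\theta$,
\[
\frac{d^2}{d\theta^2}\,\phi(\cos\theta)=\frac{a_2\,(a_2u^2-2a_1u+a_2)}{4(a_1-a_2u)^{3/2}} .
\]
This does not vanish at $u=\pm1$, and its only zero in $(-1,1)$ is simple. The hypotheses of the
lemma are therefore satisfied. \qed

No further condition on $\alpha$ will be imposed.

\subsection{Construction of the $n$-boson subspaces}

\noindent\textit{Proof of Theorem \ref{T}, part 2)}: In the ball $|k|<p_\alpha$, $\xi(k)$ and
$F_k$ are real analytic. By (\ref{HO}), the $j$-boson component of $F_k$ decreases faster than any
power of $j$, locally uniformly in $k$. By interpolation the same holds for its derivatives. So
$k\mapsto N^lF_k$ is smooth for every $l$. Note also that
$J_n\varphi=(n!)^{-1/2}A_n^*(\varphi F_{k})$, and that $\|A_n^*g\|\leq\|(N+n)^{n/2}g\|$.

With the other variables fixed, $\xi^{(n)}_p$ is a real analytic function of $q_j$ in a ball. It
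is not constant, being strictly convex where $k(q)$ is small. Hence the open set where
$\nabla_{q_j}\xi^{(n)}_p\neq0$ for all $j$ has full measure in $G_p^{(n)}$. In particular,
multiplication by $\xi^{(n)}_p$ has absolutely continuous spectrum.

Let $\varphi$ be smooth, symmetric and compactly supported in this open set, and put
$\varphi_t=e^{-it\xi_p^{(n)}}\varphi$. The adjoint of (\ref{PT}) gives
\[
(H_pJ_n-J_n\xi_p^{(n)})\varphi_t=\frac{\alpha n}{\sqrt{n!}}\,A_{n-1}^*
\int c(q_n)\,\varphi_t(q)\,F_{k(q)}\,dq_n .
\]
Integration by parts in $q_n$ shows that this is $O(|t|^{-2})$. By Cook's method, $W_n^\pm\varphi$
exists and has the intertwining property.

To compute $\lim\la J_n\varphi_t,J_{n'}\varphi'_t\ra$, we approximate $F_k$, locally uniformly in
the graph norm of a high power of $N$, by finite sums $\sum b_i(k)\Phi_i$. Here the $b_i$ are
smooth, and each $\Phi_i$ has the form $a^*(f_1)\cdots a^*(f_l)\Omega$ with $f_j\in C_0^\infty$.
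Now apply the commutation relations. The terms in which all the variables of $\varphi_t$ and
$\varphi'_t$ are contracted with each other give $\delta_{nn'}\la\varphi,\varphi'\ra$, up to the
error of approximation. In every other term, a variable of $\varphi_t$ or of $\varphi'_t$ is
integrated against some $f_j$. Such a term tends to zero by the same integration by parts.

The argument includes $n'=0$. Thus the $W^\pm_n$ are isometric, and their ranges are orthogonal to
each other and to ${\cal H}_0(p)$. \qed

\subsection{Completeness}

Complex conjugation exchanges the two signs, so we consider only $W_n^+$. Let $\psi$ be orthogonal
to ${\cal H}_0(p)$ and to all $\operatorname{Ran}W_n^+$. We must show that $\psi=0$. Such vectors
form a subspace which reduces $H_p$, so we may assume $\psi=1_{(-\infty,\Lambda]}(H_p)\psi$ for
some $\Lambda$. Put $\psi_t=e^{-itH_p}\psi$ and $f_n(t)=A_n\psi_t$, with $f_0(t)=\psi_t$. By
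(\ref{HO}), these functions are bounded and Lipschitz in $t$. By (\ref{PT}),
\begin{equation}\label{Duh}
f_n(t+s)=e^{-isK_n}f_n(t)-i\int_0^se^{-i(s-s')K_n}S_n\psi_{t+s'}\,ds' .
\end{equation}

We work with time averages. Let ${\rm M}[\phi]$ be the limit of $t^{-1}\int_0^t\phi$ along a fixed
ultrafilter converging to $+\infty$. Consider the bounded continuous functions
$\R\to L^2(\R^{dn};\F)$ with the scalar product ${\rm M}[\la f,g\ra]$. Let ${\cal B}_n$ be the
Hilbert space obtained from them by quotient and completion. Time translations are unitary in
${\cal B}_n$. Bounded operators on $L^2(\R^{dn};\F)$ act in ${\cal B}_n$ pointwise in $t$.

Let $C_l\nearrow1$ be orthogonal projections of finite rank in $L^2(\R^d)$. The projections
$\Far_l=(1-C_l)^{\otimes n}$ decrease, so in ${\cal B}_n$ they converge strongly to a projection
$\Far$. It selects the part in which all $n$ bosons escape; for $n=0$ it is the identity. It has
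two properties.
\begin{itemize}
\item[(P1)] $\Far$ commutes with time translations and with bounded operators in $\F$. It also
commutes with multiplication by any norm continuous function $m(q)$ which takes values in the
bounded operators in $\F$ and vanishes at infinity.
\item[(P2)] For any such $m$, $\Far$ annihilates the function $t\mapsto m\,S_n\psi_t$.
\end{itemize}
To see this, note that $\Far C=0$ for every compact operator $C$ acting on one variable $q_j$,
because $\|(1-C_l)C\|\to0$. If $b$ is a bounded operator acting on one variable, then
$b(1-\Far_l)$ is a sum of terms with a compact factor. So $\Far b(1-\Far)=0$. The same holds for
$b^*$, and therefore $[\Far,b]=0$. Every $m$ is a uniform limit of sums of products of such
operators and of operators in $\F$. This proves (P1). Then (P2) follows, since the $j$-th term of
$S_n\psi_t$ is fixed by the projection on $c$ in the variable $q_j$.

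Let $g_n=\Far f_n$. Identifying $\C$ with $\C\Omega$, define
$(Xf)(q)=\la\chi_{k(q)},f(q)\ra$. Below, $h(q)=h_0(q_1)\cdots h_0(q_n)$ with
$h_0\in C_0^\infty(\R^d)$, $0\leq h_0\leq1$.

\begin{lemma}\label{L54}
$Xhg_n=0$ for all $n\geq1$ and all such $h$.
\end{lemma}

\pf We write $K$ for $K_n$.

I. Call a function $S(q)=b(q_j)\,\phi(q_1,\dots,\check q_j,\dots,q_n)$ a \emph{source in $q_j$} if
$b\in C_0^\infty$ and $\phi$ is square integrable with values in $\F$. Let $S=b\phi$ be a source
in $q_j$, and let $S'=b'\phi'$ be a source in $q_i$. We claim that, for $s\geq-T$ and $s'\geq0$,
\begin{equation}\label{pair}
\big|\la Xe^{isK}S,\,Xe^{-is'K}S'\ra\big|\leq C_{T,b,b'}\,\la s+s'\ra^{-7/3}\|\phi\|\,\|\phi'\| .
\end{equation}
Since $\overline{\chi_k(-s')}=\chi_k(s')$, the scalar product equals
\[
\int e^{-i(s+s')\sum_l\eps(q_l)}\,
\big\la S(q)\otimes\overline{S'(q)},\,\Theta_{k(q)}(s,s')\big\ra\,dq .
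\]
If $i=j$, we fix the other variables and apply (\ref{diag}) to the integral over $q_j$. The
parameter $k_0=k(q)+q_j$ is bounded on the support of the integrand.

If $i\neq j$, we fix the variables other than $q_i,q_j$. The remaining integral has the form
\[
\int\!\!\int\big\la\phi_1(q_j)\otimes\phi_2(q_i),\,\Theta_{k_0-q_i-q_j}(s,s')\big\ra\,dq_i\,dq_j ,
\]
where the phases and $b,b'$ have been absorbed into $\phi_1,\phi_2$. By Plancherel's theorem it is
at most $\|\phi_1\|\,\|\phi_2\|$ times the supremum over $x$ of the left side of (\ref{off}). In
both cases the Schwarz inequality in the fixed variables gives (\ref{pair}).

II. Put $z(t)=e^{itK}hf_n(t)$ and $S(t)=hS_n\psi_t$. Then $z'=-ie^{itK}S$. The function $S(t)$ is
a sum of $n$ sources with $b=\alpha ch_0$ and with $\|\phi\|$ bounded in $t$. The curve $z$ is
bounded, so it has a weak limit $z_\infty$ along some sequence $t_l\to\infty$.

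For $\varphi$ as in the preceding subsection,
$\la\varphi F_k,z(t)\ra\to\sqrt{n!}\,\la W_n^+(h\varphi),\psi\ra=0$. So
$z_\infty(q)\perp F_{k(q)}$ almost everywhere in $G_p^{(n)}$. By part 1) of the theorem,
$z_\infty(q)$ lies in the continuous subspace of $H_{k(q)}$ for almost all $q\in\R^{dn}$. Define
\[
u_T(t)=Xe^{-itK}z(t-T),\qquad u^+(t)=Xe^{-itK}z_\infty,\qquad u^-(t)=Xe^{-itK}z(0).
\]
Wiener's theorem, applied for each $q$, and dominated convergence show that $u^+=0$ in
${\cal B}_n$.

III. For $T,T'\geq0$ and $t\geq T'$ we have
\begin{align*}
u_T(t)-u^+(t)&=i\int_{-T}^{\infty}Xe^{isK}S(t+s)\,ds,\\
u_{T'}(t)-u^-(t)&=-i\int_{T'}^{t}Xe^{-is'K}S(t-s')\,ds' ,
\end{align*}
where the first integral is a weak limit along $t_l-t$. By (\ref{pair}),
\[
\big|\la u_T(t)-u^+(t),\,u_{T'}(t)-u^-(t)\ra\big|
\leq C_T\int_{-T}^\infty\!\int_{T'}^\infty\la s+s'\ra^{-7/3}ds'\,ds\leq C'_T\la T'\ra^{-1/3}.
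\]
Furthermore, $\la u_T(t)-u^+(t),u^-(t)\ra\to0$ as $t\to\infty$. This follows from (\ref{pair})
with $s'=t$ if $z(0)$ is replaced by a finite sum of sources. Such sums are dense and $u_T-u^+$ is
bounded, so it holds for $z(0)$ itself. We conclude that, for every $T$,
\[
\lim_{T'\to\infty}\la u_T,u_{T'}\ra_{{\cal B}_n}=0 .
\]

IV. The $u_T$ are uniformly bounded. Taking $T_1\ll T_2\ll\dots\ll T_L$ and $L$ large, we can
therefore make the norm of $L^{-1}\sum_lu_{T_l}$ in ${\cal B}_n$ arbitrarily small. On the other
hand,
\[
u_0(t)-u_T(t)=-i\int_0^TXe^{-isK}h\,S_n\psi_{t-s}\,ds
\]
is annihilated by $\Far$, by (P2). Thus $\Far u_0=\Far\big(L^{-1}\sum_lu_{T_l}\big)$, and so
$\Far u_0=0$. By (P1), $\Far u_0=Xhg_n$. \qed

\begin{lemma}\label{L55}
$g_n=0$ for all $n\geq0$.
\end{lemma}

\pf We use downward induction on $n$. The operators $H_k$ are bounded below uniformly in $k$, so
$K_n\geq\Lambda+1$ for large $n$. For such $n$, (\ref{PT}) gives
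\[
f_n(t)=-\int_0^\infty e^{-sK_n}S_ne^{sH_p}\psi_t\,ds ,
\]
with an integrand of order $e^{-s}$. Property (P2), which holds for any vector of bounded energy,
shows that $g_n=0$.

Suppose now that $g_{n+1}=0$. Let $\Gamma(C_l)$ be the second quantization of $C_l$, and let
$Q_l=\Gamma(C_l)1_{N\leq l}$. This is a projection of finite rank in $\F$. Since
$1-\Gamma(C_l)\leq\dG(1-C_l)$,
\[
\|(1-\Gamma(C_l))g_n\|\leq\|(1-\Gamma(C_l))\Far_lf_n\|
\leq\|\Far_lf_{n+1}\|_{{\cal B}_{n+1}}\longrightarrow\|g_{n+1}\|=0 .
\]
Together with (\ref{HO}), this shows that
\begin{equation}\label{tight}
Q_lg_n\to g_n\qquad(l\to\infty).
\end{equation}

We use the RAGE theorem in the following form \cite[Appendix to XI.17]{RS}. For compact $Q$, the
operator
\[
Q^T(k)=\frac1T\int_0^Te^{isH_k}Qe^{-isH_k}ds
\]
converges in norm, as $T\to\infty$, to $\sum\Pi Q\Pi$, the sum being over the eigenprojections of
$H_k$. If $n=0$, it gives $Q_lg_0=0$, because $\psi\perp{\cal H}_0(p)$. Then $g_0=0$ by
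(\ref{tight}).

Let $n\geq1$, and fix $Q=Q_l$ and $h$. The operator $Q^T(k)$ is norm continuous in $k$. By part 1)
of the theorem, for each $k'$ there are a time $T$ and a neighbourhood of $k'$ on which
$Q^T(k)\leq\frac14+|F_{k'}\ra\la F_{k'}|$. The last term is absent if $|k'|>p_\alpha$. If the
neighbourhood is small, (\ref{chiF}) gives there
\begin{equation}\label{QT}
Q^T(k)\leq\tfrac34+2\,|\chi_k\ra\la\chi_k| .
\end{equation}
Write $h^2=\sum h_i^2$ as a finite sum, with continuous $h_i$, so that (\ref{QT}) holds with one
time $T_i$ for all $k=k(q)$, $q\in\operatorname{supp}h_i$.

The functions $h_iQe^{-isK_n}$ are norm continuous in $q$. We apply $\Far h_iQ$ to (\ref{Duh}). By
(P1), (P2) and the unitarity of time translations,
$\|h_iQg_n\|=\|h_iQe^{-isK_n}g_n\|$ for all $s$. Now square, average over $s\in[0,T_i]$, and sum
over $i$. By (\ref{QT}) and Lemma \ref{L54},
\[
\|hQg_n\|^2=\sum_i\big\la g_n,h_i^2\,Q^{T_i}(k)\,g_n\big\ra
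\leq\tfrac34\|g_n\|^2+2\|Xhg_n\|^2=\tfrac34\|g_n\|^2 .
\]

Finally, $\|\eps(q_j)^{1/2}f_n(t)\|^2\leq\|\dG(\eps)\psi_t\|\,\|N^{n-1}\psi_t\|$ is bounded in
$t$. So $hg_n\to g_n$ when $h_0=1$ on larger and larger balls. With (\ref{tight}) we obtain
$\|g_n\|^2\leq\frac34\|g_n\|^2$, that is, $g_n=0$. \qed

Since $\|g_0\|=\|\psi\|$, we conclude that $\psi=0$. This proves part 3) and completes the proof
of Theorem \ref{T}.

\section{Concluding remarks}

For one fixed value of the coupling constant, every state is a superposition of states consisting
asymptotically of a stable polaron and free bosons. This holds however large the energy is. In
particular, a fast particle radiates until its momentum falls into the ball $|k|<p_\alpha$. The
energy on every branch is the sum of the polaron energy and the boson energies, as was conjectured
for $n=1$ in \cite{AMZ}.

The statement one would finally like to have is completeness for all $d\geq3$ and all $\alpha$,
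with all mass shells admitted as channels. We have not proved it. Two obstacles remain.

1. The dimension is used twice. The iteration of Section 3 needs $|q_\perp|^{-4}$ to be locally
integrable in $\R^{d-1}$. The double integral in Lemma \ref{L54} needs $(d-2)/2+1/3>2$. Both
conditions fail for $d\leq5$.

2. Smallness of $\alpha$ enters the completeness proof only through the description of the
eigenvectors and through the estimates on $\chi_k$, in particular the positivity (\ref{vel}) of
the radial velocity. At strong coupling there may be excited or embedded mass shells on which this
velocity vanishes, and we have no substitute for Proposition \ref{P53} near them.

\begin{thebibliography}{99}\small

\bibitem{AC} J. Aguilar, J.M. Combes, A class of analytic perturbations for one-body Schr\"odinger
Hamiltonians, Commun. Math. Phys. 22 (1971), 269--279.

\bibitem{AMZ} N. Angelescu, R.A. Minlos, V.A. Zagrebnov, Lower spectral branches of a particle
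coupled to a Bose field, Rev. Math. Phys. 17 (2005), 1111--1142.

\bibitem{BBP} V. Bach, M. Ballesteros, A. Pizzo, Existence and construction of resonances for
atoms coupled to the quantized radiation field, Adv. Math. 314 (2017), 540--572.

\bibitem{DG} J. Derezi\'nski, C. G\'erard, Asymptotic completeness in quantum field theory.
Massive Pauli--Fierz Hamiltonians, Rev. Math. Phys. 11 (1999), 383--450.

\bibitem{DS} M. Duerinckx, C. Shirley, Cherenkov radiation with massive bosons and quantum
friction, arXiv:2204.00557.

\bibitem{DM} W. Dybalski, J.S. M{\o}ller, The translation invariant massive Nelson model: III.
Asymptotic completeness below the two-boson threshold, Ann. Henri Poincar\'e 16 (2015),
2603--2693.

\bibitem{En} V. Enss, Asymptotic completeness for quantum mechanical potential scattering I,
Commun. Math. Phys. 61 (1978), 285--291.

\bibitem{Fr} J. Fr\"ohlich, Existence of dressed one electron states in a class of persistent
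models, Fortschr. Phys. 22 (1974), 159--198.

\bibitem{FGS} J. Fr\"ohlich, M. Griesemer, B. Schlein, Asymptotic completeness for Compton
scattering, Commun. Math. Phys. 252 (2004), 415--476.

\bibitem{JMP} A. Jensen, E. Mourre, P. Perry, Multiple commutator estimates and resolvent
smoothness in quantum scattering theory, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984),
207--225.

\bibitem{Mi} R.A. Minlos, Lower branch of the spectrum of a fermion interacting with a bosonic gas
(polaron), Theor. Math. Phys. 92 (1992), 869--878.

\bibitem{Mit} D. Mitrouskas, Absence of excited bound states for all fibers of the Fr\"ohlich
polaron at weak coupling, arXiv:2611.09586.

\bibitem{Mo} J.S. M{\o}ller, The translation invariant massive Nelson model: I. The bottom of the
spectrum, Ann. Henri Poincar\'e 6 (2005), 1091--1135.

\bibitem{MR} J.S. M{\o}ller, M.G. Rasmussen, The translation invariant massive Nelson model: II.
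The continuous spectrum below the two-boson threshold, Ann. Henri Poincar\'e 14 (2013), 793--852.

\bibitem{DLMF} F.W.J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge
University Press, 2010.

\bibitem{Pi} A. Pizzo, One-particle (improper) states in Nelson's massless model, Ann. Henri
Poincar\'e 4 (2003), 439--486.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics III: Scattering Theory,
Academic Press, 1979.

\bibitem{Sch} T. Schmidt, The Fr\"ohlich polaron at large total momentum in $d=3$,
arXiv:2610.16081.

\bibitem{Scho} I.J. Schoenberg, Positive definite functions on spheres, Duke Math. J. 9 (1942),
96--108.

\bibitem{Se} R. Seiringer, Absence of excited eigenvalues for Fr\"ohlich type polaron models at
weak coupling, J. Spectr. Theory 13 (2023), 1045--1055.

\bibitem{Sp} H. Spohn, The polaron at large total momentum, J. Phys. A 21 (1988), 1199--1211.

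\bibitem{St} E.M. Stein, Harmonic Analysis, Princeton University Press, 1993.

\bibitem{Tao} T. Tao, A (concentration-)compact attractor for high-dimensional non-linear
Schr\"odinger equations, Dyn. Partial Differ. Equ. 4 (2007), 1--53.

\end{thebibliography}

\end{document}
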